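\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Well-posedness for the periodic Boltzmann equation]{A short proof of local well-posedness for the periodic Boltzmann equation with constant collision kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang that the Boltzmann equation on $\T^d$, $d\geq2$, with constant collision kernel is locally well-posed in $L^{2,r}_vH^s_x$ for $s>\frac d2-\frac14$ and $r>\frac d2$. The proof works for all $s>\frac{d-1}{2}$ and for every integrable angular kernel. It consists of the Cauchy--Schwarz inequality, one lattice sum and Ptolemy's inequality, followed by a contraction argument.
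\end{abstract}
\maketitle

\section{Introduction}
The Boltzmann equation governs the density $f(t,x,v)$ of the particles of a rarefied gas which, at time $t$, have position $x$ and velocity $v$. We consider the Cauchy problem
\begin{equation}\label{IVP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-Q^-(f,f),\\
f(0,x,v)=f_0(x,v),
\end{cases}
\qquad x\in\T^d,\ v\in\R^d,\ d\geq2.
\end{equation}
The gain and loss terms act on the velocity alone:
\begin{align*}
Q^+(f,g)(v)&=\int_{\Sp}\int_{\R^d}f(v^*)g(u^*)\,\bb\Big(\frac{v-u}{|v-u|}\cdot\omega\Big)\,du\,d\omega,\\
Q^-(f,g)(v)&=\beta f(v)\int_{\R^d}g(u)\,du,
\end{align*}
where
\[
u^*=u+(\omega\cdot(v-u))\omega,\qquad v^*=v-(\omega\cdot(v-u))\omega,\qquad \beta=\int_{\Sp}\bb(\eta\cdot\omega)\,d\omega,
\]
and $\eta$ is any unit vector. The constant collision kernel is $\bb\equiv1$, and the reader may keep this case in mind. All that we use is that $\bb\geq0$ is measurable and $\beta<\infty$, which is Grad's cut-off assumption.

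On $\R^d$, T.~Chen, Denlinger and Pavlovi\'c \cite{CDP} used space-time bilinear estimates to solve the cut-off equation with $s>\frac{d-1}{2}$ spatial derivatives in $L^2$, which is less than the Sobolev embedding into $L^\infty_x$ requires. X.~Chen and Holmer \cite{CH} showed that this threshold is sharp for the constant kernel in three dimensions, and X.~Chen, Shen and Zhang \cite{CSZ1} treated soft potentials.

On the torus, there is a long-established theory of perturbations of a Maxwellian, see for instance \cite{Ukai,Guo}. For large data of low regularity, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW} proved local well-posedness for $s>\frac d2-\frac14$. They take the Fourier transform in $v$, prove an $L^4$ Strichartz estimate for the resulting hyperbolic Schr\"odinger equation, and combine it with an $L^p$ bound for the gain term and with dyadic decompositions in two sets of frequencies. Afterwards, X.~Chen, Shen and Zhang \cite{CSZ2} derived Strichartz estimates from $\ell^2$-decoupling and obtained unconditional uniqueness on $\T^d$ for $s>\frac d2-\frac{d}{2(d+2)}$, for kernels with $\bb(z)\lesssim|z|$.

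Our proof needs no Strichartz estimate, no dyadic decomposition and no Fourier transform in $v$. We freeze the two colliding velocities and estimate the product of two functions of $(t,x)$ travelling with these velocities. What remains is an integral of explicit weights in the velocity variables.

The idea of freezing the velocities and exploiting the transversality of the two flows is not ours. It underlies the work of Hu, Liu, Peng and Zhou \cite{HLPZ} and of Niesdroy \cite{Nie} on small global solutions in the whole space. The first of these papers also applies H\"older's inequality in the collision variables, as we do. Both use Littlewood--Paley theory for their Besov space estimates. Here we observe that, in the periodic Fourier restriction spaces of Bourgain \cite{Bou}, the Cauchy--Schwarz argument of Kenig, Ponce and Vega \cite{KPV} reduces transversality to counting the points of an arithmetic progression. We then control the velocity weights by Ptolemy's inequality.

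\subsection{Notation}
We write $\T^d=(\R/2\pi\Z)^d$ and $\jb{w}=(1+|w|^2)^{1/2}$. The unitary Fourier transform of $g(t,x)$ is $\widehat g(\tau,n)$, with $\tau\in\R$ and $n\in\Z^d$. The free flow is $S(t)f(x,v)=f(x-tv,v)$. Implicit constants depend only on $d,s,r,b$ and $\beta$. In collision integrals we omit the argument of $\bb$.

For fixed $\omega$, the map $(u,v)\mapsto(u^*,v^*)$ is orthogonal, and it satisfies $|u^*-v^*|=|v-u|$ and $(u^*-v^*)\cdot\omega=(v-u)\cdot\omega$. Hence, for measurable $\Phi\geq0$,
\begin{equation}\label{prepost}
\iiint\Phi(v^*,u^*)\,\bb\,du\,dv\,d\omega=\beta\iint\Phi(v,u)\,du\,dv.
\end{equation}

\subsection{Function Spaces}
We use the same spaces as \cite{BSTW}. Let $\cH=L^{2,r}_vH^s_x$ have the norm $\|\jb{v}^r\jb{\nabla_x}^sf\|_{L^2_{x,v}}$. The group $S(t)$ is unitary on $\cH$. If $s\geq0$ and $r>\frac d2$, then $\cH\subset L^2_xL^1_v$, so \eqref{prepost} shows that the integrals defining $Q^\pm$ converge absolutely almost everywhere and that $Q^\pm:\cH\times\cH\to L^1_{x,v}$ is bounded.

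For a fixed velocity $v$ and a function $g$ on $\R\times\T^d$, put
\[
\|g\|_{Z_v}=\|\jb{\tau+n\cdot v}^b\jb{n}^s\,\widehat g(\tau,n)\|_{\ell^2_nL^2_\tau}.
\]
The Fourier restriction space $Y=Y^{s,r,b}$ is given by
\[
\|f\|_Y^2=\int_{\R^d}\jb{v}^{2r}\|f(\cdot,\cdot,v)\|_{Z_v}^2\,dv=\|S(-t)f(t)\|_{H^b_t(\R;\cH)}^2,
\]
and $Y_T=Y_T^{s,r,b}$ is the space of restrictions to $[-T,T]$, with the quotient norm. For $b>\frac12$, the Sobolev embedding in time gives $Y_T\hookrightarrow C([-T,T];\cH)$. By a solution of \eqref{IVP} we mean a solution of
\begin{equation}\label{duhamel}
f=S(t)f_0+D^+(f,f)-D^-(f,f),\qquad D^\pm(f,g)(t)=\int_0^tS(t-t')Q^\pm(f,g)(t')\,dt'.
\end{equation}

\subsection{Main Result}
\begin{Definition}\label{def}
Fix $b\in(\frac12,1)$. The problem \eqref{IVP} is locally well-posed in $\cH$ if to every $R>0$ there corresponds a time $T>0$ with the following properties.
\begin{itemize}
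\item[$(a)$] Whenever $\|f_0\|_{\cH}\leq R$, equation \eqref{duhamel} has exactly one solution $f\in Y^{s,r,b}_T$. If $f_0\geq0$, then $f(t)\geq0$ for $0\leq t\leq T$.
\item[$(b)$] The map $f_0\mapsto f$ is uniformly continuous from $\{\|f_0\|_{\cH}\leq R\}$ to $C([-T,T];\cH)$.
\end{itemize}
\end{Definition}

\begin{theorem}\label{main}
Let $d\geq2$, $s>\frac{d-1}{2}$ and $r>\frac d2$. For every $b\in(\frac12,1)$, the problem \eqref{IVP} is locally well-posed in $L^{2,r}_vH^s_x$, and the map in $(b)$ is Lipschitz.
\end{theorem}

Since $\frac{d-1}{2}<\frac d2-\frac14$, this contains the main theorem of \cite{BSTW}, as well as the extension to Grad's cut-off indicated there. To our knowledge the full range $s>\frac{d-1}{2}$ is new on the torus. We do not address its optimality.

\begin{Remark}
No time interval is specified for the sign condition in \cite{BSTW}. It has to be read forward in time. Indeed, let $\bb\equiv1$ and let $f_0$ be the indicator function of $\{|v|\leq1\}$. Two particles with velocities in the unit ball can collide and produce a velocity outside it, so $m(t)=\iint_{|v|>1}f(t)\,dx\,dv$ satisfies $m(0)=0$ and $m'(0)=\iint_{|v|>1}Q^+(f_0,f_0)\,dx\,dv>0$. Thus $m(t)<0$ for small $t<0$.
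\end{Remark}

\subsection{Organization of the paper}
Section \ref{sec2} contains the product estimate for two fixed velocities. In Section \ref{sec3} we integrate it over the collisions and deduce Theorem \ref{main}. From now on, $d,s,r,b$ are as in that theorem.

\section{The Transversality Estimate}\label{sec2}
The variables $t$ and $x$ enter the nonlinear estimates only through the following inequality.

\begin{theorem}\label{trans}
For distinct $u,v\in\R^d$ and functions $g,h$ on $\R\times\T^d$,
\[
\|gh\|_{L^2_tH^s_x}\lesssim\big(1+|u-v|^{-1}\big)^{\frac12}\|g\|_{Z_v}\|h\|_{Z_u}.
\]
\end{theorem}

\begin{proof}
Write $\widehat{gh}$ as a convolution and apply the Cauchy--Schwarz inequality to it. This gives $\|gh\|_{L^2_tH^s_x}^2\lesssim\sup_{\tau,n}A(\tau,n)\,\|g\|_{Z_v}^2\|h\|_{Z_u}^2$, where
\[
A(\tau,n)=\sum_{k\in\Z^d}\frac{\jb{n}^{2s}}{\jb{k}^{2s}\jb{n-k}^{2s}}\int_\R\frac{d\sigma}{\jb{\sigma+k\cdot v}^{2b}\jb{\tau-\sigma+(n-k)\cdot u}^{2b}}.
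\]
We use the inequality $\jb{p+q}^a\jb{p}^{-a}\jb{q}^{-a}\lesssim\jb{p}^{-a}+\jb{q}^{-a}$, with $a=2s$ for the fraction and with $a=2b>1$ for the integrand. It yields
\[
A(\tau,n)\lesssim\sum_{k\in\Z^d}\big(\jb{k}^{-2s}+\jb{n-k}^{-2s}\big)\jb{\tau+n\cdot u+k\cdot(v-u)}^{-2b}.
\]
After replacing $k$ by $n-k$ in the second term, we are left to prove that
\begin{equation}\label{lattice}
\sum_{k\in\Z^d}\jb{k}^{-2s}\jb{c+k\cdot z}^{-2b}\lesssim1+|z|^{-1}\qquad(c\in\R,\ z\in\R^d\setminus\{0\}).
\end{equation}
By permuting coordinates, assume that $|z_1|\geq|z|/\sqrt d$, and write $k=(k_1,k')$. For fixed $k'$, the numbers $c+k\cdot z$ form an arithmetic progression, which has at most $1+|z_1|^{-1}$ terms in each unit interval. So the sum in \eqref{lattice} is at most a constant times
\[
(1+|z_1|^{-1})\sum_{k'\in\Z^{d-1}}\jb{k'}^{-2s}\sum_{j\in\Z}\jb{j}^{-2b}.
\]
Both series converge, because $2s>d-1$ and $2b>1$.
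\end{proof}

\section{Well-posedness}\label{sec3}
\subsection{Bilinear Estimates for Loss and Gain Terms}
For $f,g\in Y$ we abbreviate $f(v)=f(\cdot,\cdot,v)$ and set
\[
F(v)=\jb{v}^r\|f(v)\|_{Z_v},\qquad G(v)=\jb{v}^r\|g(v)\|_{Z_v},
\]
so that $\|F\|_{L^2}=\|f\|_Y$ and $\|G\|_{L^2}=\|g\|_Y$. Both collision terms are controlled by the weight
\[
\phi_v(w)=\big(1+|w-v|^{-1}\big)\jb{w}^{-2r}.
\]
Since $d\geq2$ and $2r>d$, it satisfies
\begin{equation}\label{phi}
\sup_{v}\int_{\R^d}\phi_v(w)\,dw\leq\int_{|z|\leq1}\frac{dz}{|z|}+2\int_{\R^d}\jb{w}^{-2r}\,dw<\infty.
\end{equation}

\begin{lemma}\label{loss}
We have $\|Q^-(f,g)\|_{L^2_t(\R;\cH)}\lesssim\|f\|_Y\|g\|_Y$.
\end{lemma}

\begin{proof}
Minkowski's inequality, Theorem \ref{trans} and \eqref{phi} give
\[
\jb{v}^r\|Q^-(f,g)(v)\|_{L^2_tH^s_x}\lesssim F(v)\int_{\R^d}\phi_v(u)^{\frac12}G(u)\,du\lesssim F(v)\|G\|_{L^2}.
\]
Now take the $L^2_v$ norm.
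\end{proof}

For the gain term, the next lemma takes the place of \eqref{phi}. Pointwise bounds for $Q^+$ with polynomial weights are classical, see \cite{Ark}. The changes of variables \eqref{change} are also well known, compare \cite{ADVW}. We prove everything that we need.

\begin{lemma}\label{weight}
Let
\[
W=\big(1+|u-v|^{-1}\big)\Big(\frac{\jb{v}}{\jb{v^*}\jb{u^*}}\Big)^{2r}.
\]
Then $\iint W\,\bb\,du\,d\omega\lesssim1$, uniformly in $v\in\R^d$.
\end{lemma}

\begin{proof}
Let $\theta\in[0,\frac\pi2]$ be the angle between $u-v$ and the line $\R\omega$. We ignore the null set on which $u=v$ or $\theta\in\{0,\frac\pi2\}$. The vectors $v^*-v$ and $u^*-v$ are the orthogonal projections of $u-v$ onto $\R\omega$ and $\omega^\perp$, so
\[
|v^*-v|=|u-v|\cos\theta,\qquad|u^*-v|=|u-v|\sin\theta,\qquad|u^*-v^*|=|u-v|.
\]
The quantity $|w-w'|/(\jb{w}\jb{w'})$ obeys the triangle inequality, because it is the Euclidean distance between the points $(w,1)/\jb{w}^2$ and $(w',1)/\jb{w'}^2$ of $\R^{d+1}$. This is Ptolemy's inequality. Applying it to $v^*,v,u^*$ and multiplying by $\jb{v}/|u-v|$, we get
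\[
\frac{\jb{v}}{\jb{v^*}\jb{u^*}}\leq\frac{\cos\theta}{\jb{v^*}}+\frac{\sin\theta}{\jb{u^*}}.
\]
Since $2r>d$, and $|u-v|$ is at least as large as $|v^*-v|$ and $|u^*-v|$, it follows that
\[
W\lesssim\phi_v(v^*)\cos^d\theta+\phi_v(u^*)\sin^d\theta.
\]
In view of \eqref{phi}, it remains to check that, for measurable $\phi\geq0$,
\begin{equation}\label{change}
\iint\phi(v^*)\cos^d\theta\;\bb\,du\,d\omega=\iint\phi(u^*)\sin^d\theta\;\bb\,du\,d\omega=\beta\int_{\R^d}\phi(w)\,dw.
\end{equation}
Write $u=v+\rho\eta$ with $\rho>0$ and $\eta\in\Sp$. Then $v^*=v+(\rho\cos\theta)\zeta$, where $\theta$, $\bb$ and the unit vector $\zeta$ depend only on $(\eta,\omega)$. Rescaling $\rho$ turns the first integral into
\[
\int_0^\infty\iint_{\Sp\times\Sp}\phi\big(v+\rho\zeta(\eta,\omega)\big)\,\bb\,d\eta\,d\omega\;\rho^{d-1}d\rho.
\]
Rotating $\eta$ and $\omega$ together rotates $\zeta$ and preserves $\bb\,d\eta\,d\omega$. The image of this measure under $\zeta$ is therefore a rotation invariant measure on $\Sp$ of mass $\beta|\Sp|$, that is, $\beta$ times surface measure. Thus the first integral equals $\beta\int\phi$. The same argument, with $u^*$ and $\sin\theta$ in place of $v^*$ and $\cos\theta$, applies to the second.
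\end{proof}

\begin{lemma}\label{gain}
We have $\|Q^+(f,g)\|_{L^2_t(\R;\cH)}\lesssim\|f\|_Y\|g\|_Y$.
\end{lemma}

\begin{proof}
We use Minkowski's inequality and Theorem \ref{trans} for the velocities $v^*,u^*$, and then the Cauchy--Schwarz inequality and Lemma \ref{weight}:
\begin{align*}
\jb{v}^{2r}\|Q^+(f,g)(v)\|_{L^2_tH^s_x}^2&\lesssim\Big(\iint W^{\frac12}F(v^*)G(u^*)\,\bb\,du\,d\omega\Big)^2\\
&\lesssim\iint F(v^*)^2G(u^*)^2\,\bb\,du\,d\omega.
\end{align*}
By \eqref{prepost}, the integral in $v$ of the last expression is $\beta\|F\|_{L^2}^2\|G\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The rest of the argument is standard, and we include it for completeness.

\begin{lemma}\label{linear}
There is a constant $C$ such that, for $0<T\leq1$,
\[
\|S(t)f_0\|_{Y_T}\leq C\|f_0\|_{\cH},\qquad\|D^\pm(f,g)\|_{Y_T}\leq CT^{1-b}\|f\|_{Y_T}\|g\|_{Y_T}.
\]
\end{lemma}

\begin{proof}
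Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. The extension $\psi(t)S(t)f_0$ gives the first bound. For the second, let $E$ be equal to $Q^\pm(f,g)$ on $[-T,T]$ and to zero elsewhere. Lemmas \ref{loss} and \ref{gain}, applied to extensions of $f$ and $g$, give $\|E\|_{L^2_t\cH}\lesssim\|f\|_{Y_T}\|g\|_{Y_T}$. Put
\[
U(t)=\psi(t/T)\int_0^tS(-t')E(t')\,dt',
\]
so that $S(t)U(t)$ extends $D^\pm(f,g)$. The integral has norm at most $T^{1/2}\|E\|_{L^2_t\cH}$ in $\cH$. Hence $\|U\|_{L^2_t\cH}\lesssim T\|E\|_{L^2_t\cH}$ and $\|U\|_{H^1_t\cH}\lesssim\|E\|_{L^2_t\cH}$. By H\"older's inequality in $\tau$, we conclude that $\|U\|_{H^b_t\cH}\lesssim T^{1-b}\|E\|_{L^2_t\cH}$.
\end{proof}

\noindent\textbf{Existence and continuity.} Given $R$, choose $T\leq1$ with $2C^2RT^{1-b}\leq\frac18$, and let $B$ be the closed ball of radius $2CR$ in $Y_T$. When either argument of $D^\pm$ is fixed in $B$, the resulting linear operator on $Y_T$ has norm at most $\frac18$.

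In order to preserve the sign, we treat the loss term implicitly, as in \cite{KS}. For $\|f_0\|_{\cH}\leq R$ and $g\in B$, the linear equation
\begin{equation}\label{scheme}
h+D^-(h,g)=S(t)f_0+D^+(g,g)
\end{equation}
has a unique solution $h=\Gamma g\in Y_T$, and $\|h\|_{Y_T}\leq\frac87(CR+\frac14CR)\leq2CR$. So $\Gamma$ maps $B$ to itself. If $h_1$ corresponds in the same way to another pair $(f_{0,1},g_1)$, then
\begin{multline*}
h-h_1+D^-(h-h_1,g)=S(t)(f_0-f_{0,1})\\+D^+(g-g_1,g)+D^+(g_1,g-g_1)-D^-(h_1,g-g_1),
\end{multline*}
and therefore
\begin{equation}\label{diff}
\tfrac78\|h-h_1\|_{Y_T}\leq C\|f_0-f_{0,1}\|_{\cH}+\tfrac38\|g-g_1\|_{Y_T}.
\end{equation}
Taking $f_{0,1}=f_0$ shows that $\Gamma$ is a contraction. Its fixed point $f$ solves \eqref{duhamel}. Applied to the fixed points for two data, \eqref{diff} gives $\|f-f_1\|_{Y_T}\leq2C\|f_0-f_{0,1}\|_{\cH}$, which is the Lipschitz bound.

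\smallskip
\noindent\textbf{Uniqueness.} Let $f,g\in Y_T$ be solutions with the same datum, not necessarily in $B$. Suppose that $f(t_0)=g(t_0)$ for some $|t_0|<T$. The norm of $Y$ and the equation are invariant under time translations. So for $0<\delta\leq T-|t_0|$, the difference $h(t)=f(t_0+t)-g(t_0+t)$ satisfies, by Lemma \ref{linear},
\[
\|h\|_{Y_\delta}\leq2C\delta^{1-b}\big(\|f\|_{Y_T}+\|g\|_{Y_T}\big)\|h\|_{Y_\delta}.
\]
Hence $h=0$ on $[-\delta,\delta]$ when $\delta$ is small. The set of times at which $f=g$ is thus open and closed in $(-T,T)$, and it contains $0$. By continuity, $f=g$ on $[-T,T]$.

\smallskip
\noindent\textbf{Nonnegativity.} Let $f_0\geq0$. Since $\Gamma^j0\to f$ in $C([-T,T];\cH)$, it suffices to show that $h=\Gamma g$ is nonnegative on $[0,T]$ whenever $g\in B$ is. Set
\[
y(t)=h(t,x+tv,v),\quad a(t)=\beta\int_{\R^d}g(t,x+tv,u)\,du,\quad q(t)=Q^+(g,g)(t,x+tv,v).
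\]
The function $\int g\,du$ belongs to $L^2([0,T]\times\T^d)$, and $Q^+(g,g)$ and $Q^-(h,g)$ belong to $L^2([0,T];\cH)$. By Fubini's theorem, $a$, $q$ and $ay$ are integrable on $[0,T]$ for almost every $(x,v)$. Applying $S(-t)$ to \eqref{scheme} gives $y(t)=f_0(x,v)+\int_0^t(q-ay)\,dt'$ almost everywhere. Since $a$ and $q$ are nonnegative, the solution of this linear equation is
\[
y(t)=e^{-\int_0^ta}f_0(x,v)+\int_0^te^{-\int_{t'}^ta}\,q(t')\,dt'\geq0.
\]
As $h$ is continuous in time with values in $\cH$, we obtain $h(t)\geq0$ for every $t\in[0,T]$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
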